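\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\DontPrintSemicolon
\newcommand{\Ot}{\tilde{O}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\first}{\mathit{first}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Sorting Posets on Arbitrary Query Graphs\\ with $\Ot((nk)^{3/2})$ Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In generalized poset sorting, a hidden partial order on $n$ elements must be recovered using only the comparisons permitted by a given graph. This paper shows that $\Ot((nk)^{3/2})$ queries suffice on every graph, with high probability, where $k$ is the width of the order. For widths up to $n^{1/3-\epsilon}$, this appears to be the first subquadratic bound that allows both an arbitrary graph and incomparable answers. The bound improves to the nearly optimal $\Ot(nk)$ when all permitted pairs are comparable, when $k=2$, and when the graph is random. The main tool is an adaptation of Fineman's betweenness reduction for negative-weight shortest paths.
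\end{abstract}

\section{Introduction}

The input to \defn{generalized poset sorting} (GPS) is an undirected \defn{query graph} $G=(V,E)$ on $n$ vertices and an integer $k\le n$. A partial order $\prec$ on $V$, of width at most $k$, is hidden. Querying an edge $\{u,v\}\in E$ reveals whether $u\prec v$, $v\prec u$, or the two are incomparable. Other pairs cannot be queried. Every cover pair of $\prec$ is promised to be an edge, so the answers on $E$ determine the order. The goal is to recover $\prec$ with few queries.

Two special cases are well understood. When $G$ is complete, GPS is the poset sorting problem of Faigle and Tur\'an~\cite{FT}, for which Daskalakis et al.~\cite{DKMRV} proved a tight bound of $\Theta(n(k+\log n))$. When $k=1$, it is the generalized sorting problem of Huang, Kannan, and Khanna~\cite{HKK}, who used $\Ot(n^{3/2})$ queries. Later bounds are $\Ot(\sqrt{n|E|})$ by Kuszmaul and Narayanan~\cite{KN}, $\Ot(n^{4/3})$ by Behnezhad and Ferrante~\cite{BF}, $O(n\log^4 n)$ by Khanna, Putterman, and Song~\cite{KPS}, and a worst-case optimal bound by Daliri and Mackey~\cite{DM}.

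Jiang, Wang, Zhang, and Zhang~\cite{JWZZ} introduced the common generalization. They obtained $\Ot(nk)$ queries on complete bipartite graphs, $\Ot(nk^2)$ on random graphs, and $\Ot(nk+n^{3/2})$ when every edge joins a comparable pair. They named $\Ot(nk)$ on all graphs as the ideal goal, and noted that not even a subquadratic algorithm was available. The obstacle is that the few edges that matter can hide among quadratically many incomparable ones. The following theorem supplies a subquadratic algorithm.

\begin{theorem}\label{thm:main}
GPS can be solved on every query graph by a Las Vegas algorithm that makes $\Ot((nk)^{3/2})$ queries with high probability.
\end{theorem}

The second theorem reaches the ideal bound in three settings. Two of them are the settings in which the bounds of~\cite{JWZZ} exceed it.

\begin{theorem}\label{thm:special}
GPS can be solved by a Las Vegas algorithm that makes $\Ot(nk)$ queries with high probability in each of the following cases:
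\begin{enumerate}
\item[(a)] $G$ is arbitrary, and every edge joins a comparable pair;\footnote{Here $\Omega(nk)$ queries are necessary for $4\le k\le n/2$. Take layers of size $k-2$ with complete bipartite graphs between consecutive layers, and either orient all edges upward or reverse a single one. The width is at most $k$, and the reversed edge can be any of $\Theta(nk)$.}
\item[(b)] $G$ is arbitrary, and $k=2$;
\item[(c)] $G$ consists of the cover pairs and, independently, each other pair with probability $p$, for any $p$.
\end{enumerate}
In cases (a) and (c), the algorithm runs in polynomial time.
\end{theorem}

Theorem~\ref{thm:main} has two limitations. It falls short of $\Ot(nk)$, which is left open for arbitrary graphs and $k\ge3$. It also bounds only the number of queries: as in case (b), one step of the algorithm uses exhaustive search.

\subsection{Preliminaries}

The notation $\Ot$ hides factors polylogarithmic in $n$. An event holds \defn{with high probability} if it fails with probability at most $n^{-a}$, for a constant $a$ of our choice. The letter $c$ denotes a sufficiently large constant depending on $a$.

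The \defn{width} of a partial order is the size of its largest antichain. By Dilworth's theorem~\cite{Dilworth}, it equals the least number of chains that partition the elements. Such a partition can be found in polynomial time by bipartite matching. A pair $u\prec v$ is a \defn{cover pair} if no $x$ has $u\prec x\prec v$.

Each edge $\{u,v\}$ gives two \defn{arcs}, $(u,v)$ and $(v,u)$. The arc $(u,v)$ has \defn{tail} $u$ and \defn{head} $v$. It is \defn{true} if $u\prec v$ and \defn{false} otherwise. A \defn{prediction} is any set $F$ of arcs. An arc is \defn{wrong} if it is false and in $F$, or true and not in $F$.

\subsubsection*{Price functions}

A \defn{$\kappa$-pricing} consists of a coloring $\chi:V\to\{1,\dots,\kappa\}$ and price functions $\phi_0,\phi_1,\dots,\phi_\kappa:V\to\mathbb R$ whose $(\kappa+1)n$ values are all distinct. It gives each arc the weight
\[ w_\phi(u,v)=\phi_0(u)-\phi_{\chi(u)}(v). \]
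For sets of arcs $N\subseteq C$, we say that $N$ is \defn{$\kappa$-priced in $C$} if some $\kappa$-pricing makes exactly the arcs of $N$ negative among those of $C$. We then call the members of $N$ \defn{negative} and the rest of $C$ \defn{positive}.

\begin{lemma}\label{lem:priced}
The true arcs are $k$-priced in the set of all arcs. If every edge joins a comparable pair, then they are $1$-priced.
\end{lemma}
\begin{proof}
Partition $V$ into chains $A_1,\dots,A_k$, and let $\chi(u)=i$ for $u\in A_i$. Set $\phi_i(v)=|\{a\in A_i:a\preceq v\}|$ and $\phi_0(u)=\phi_{\chi(u)}(u)-1/2$. Then $w_\phi(u,v)<0$ exactly when $u\preceq v$. For the second claim, let $\phi_1$ be the rank in a linear extension and let $\phi_0=\phi_1-1/2$. In both cases, a small perturbation makes the prices distinct without changing any sign.
\end{proof}

\subsection{Main Result}

The technical core of the paper is an algorithm that produces a prediction with very few wrong arcs.

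\begin{theorem}\label{thm:predict}
Suppose that the true arcs are $\kappa$-priced in the set of all arcs, for a given $\kappa\le n$, and let $1\le\eta\le n$. Then $O(\kappa^2n^2\log^6 n/\eta)$ queries suffice to compute a prediction that, with high probability, has at most $\eta$ wrong arcs. For $\kappa=1$ the algorithm runs in polynomial time.
\end{theorem}

The range $\eta\ll n$ is what matters for Theorem~\ref{thm:main}. A prediction with $n$ wrong arcs may omit every cover pair. One with far fewer contains long chains, and long chains can be used for binary search.

\paragraph{Sketch of algorithm.}
Regard the wrong arcs as negative arcs that need to be eliminated. They are rare, so the algorithm first confines them to a small set of candidates. It samples a few negative arcs, queries a group of other arcs leaving each sampled tail, and computes any pricing that agrees with the answers. This pricing need not resemble the hidden one. Even so, it identifies half of the candidates as containing almost no negative arcs. After $O(\log n)$ halvings, the negative arcs are dense enough among the candidates to be corrected directly.

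\paragraph{Origin of the ideas.}
The halving step adapts the betweenness reduction of Fineman~\cite{Fineman}. There, a price function is made correct on a random sample. In each of many sorted lists, only the few items preceding the first sampled item can then be incorrect. Here that argument is applied to $\kappa$ price functions at once, and its purpose is to save queries.

The passage from the sample to unseen arcs is the standard Occam's razor argument~\cite{BEHW}. The short lists to which it is applied resemble the fingerprints of Kleitman and Winston~\cite{KW}. The plan of first predicting and then sorting comes from~\cite{KN}, and the sorting phase builds on Lu et al.~\cite{LRSZ} and Jiang et al.~\cite{JWZZ}. No novelty is claimed for total orders, and the case $\kappa=1$ of Theorem~\ref{thm:predict} may overlap with the techniques of~\cite{KPS,DM}.

\subsubsection*{Outline}

Section~\ref{sec:prelim} collects basic tools. Section~\ref{sec:overview} states the three main lemmas and derives Theorems~\ref{thm:main} and~\ref{thm:predict} from them. Sections~\ref{sec:between}--\ref{sec:finish} prove those lemmas, and Section~\ref{sec:special} proves Theorem~\ref{thm:special}.

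\section{Preliminaries}\label{sec:prelim}

\paragraph{The known order.}
At any moment, the \defn{known order} is the transitive closure of the relations $u\prec v$ returned so far. A \defn{known chain} is a chain of this order. Once every true arc is in the known order, the known order equals $\prec$.

\paragraph{Facts about pricings.}
A pricing is \defn{consistent} with a set of queried arcs if it gives each of them the correct sign.

\begin{lemma}\label{lem:facts}
Let $N$ be $\kappa$-priced in $C$, where $\kappa\le n$.
\begin{enumerate}
\item For every $C'\subseteq C$, both $C'\cap N$ and $C'\setminus N$ are $\kappa$-priced in $C'$.
\item The $\kappa$-pricings induce at most $\exp(O(\kappa n\log n))$ sign patterns on $C$.
\item A $\kappa$-pricing consistent with any set of queried arcs of $C$ can be found without further queries. For $\kappa=1$ this takes polynomial time.
\end{enumerate}
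\end{lemma}
\begin{proof}
For (1), restrict the pricing to $C'$, and negate all prices to obtain the complement. For (2), the signs depend only on the coloring and the relative order of the prices, leaving $\kappa^n((\kappa+1)n)!$ possibilities. For (3), try them all; the hidden pricing shows that one is consistent. If $\kappa=1$, each answer is an inequality between two specified prices, so a topological sort suffices.
\end{proof}

\paragraph{Density tests.}
An \defn{$\alpha$-test} on a nonempty set of arcs queries $\lceil c\ln n/\alpha\rceil$ independent uniform members. It accepts if at least a $3\alpha/4$ fraction of them are negative. By a Chernoff bound, the following holds with high probability. If the test accepts, then at least an $\alpha/2$ fraction of the set is negative. If it rejects, then at most an $\alpha$ fraction is.

\section{Algorithm Overview}\label{sec:overview}

Algorithm~\ref{alg:full} gives the outline. Its loop improves a prediction, and its last line converts that prediction into the exact order. We begin with the last line, since it determines how good the prediction must be. The symbol $\triangle$ denotes symmetric difference.

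\begin{algorithm}[ht]
\caption{Generalized poset sorting, with parameters $\kappa$, $\eta$, and $K$}\label{alg:full}
\nl $F:=\emptyset$\;
\nl \For{$\lceil c\ln n\rceil$ rounds}{
\nl (Lemma~\ref{lem:elim}) estimate the set of wrong arcs in $F$ by $X_1$\;
\nl (Lemma~\ref{lem:elim}) estimate the set of wrong arcs outside $F$ by $X_2$\;
\nl $F:=F\,\triangle\,(X_1\cup X_2)$\;
}
\nl (Lemma~\ref{lem:finish}) recover $\prec$ from $F$, using the width bound $K$\;
\end{algorithm}

\subsection{Sorting from a prediction}

Say that $F$ \defn{touches} an edge if it contains at least one of the edge's two arcs. Let $\prec_F$ be the transitive closure of the true arcs on touched edges. A comparable edge thus contributes to $\prec_F$ even if $F$ predicts it backward.

\begin{lemma}\label{lem:finish}
There is a polynomial-time Las Vegas algorithm that, given a prediction $F$ and an integer $K\ge1$, recovers $\prec$. If $\prec_F$ has width at most $K$ and $F$ contains $f$ false arcs, then it makes $O(nK\log^2n+f\log n)$ queries with high probability.
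\end{lemma}

False arcs are therefore cheap. Omitted true arcs are expensive, because they can increase the width.

\begin{lemma}\label{lem:width}
If $F$ omits at most $\eta$ true arcs, then $\prec_F$ has width at most $k(\eta+1)$.
\end{lemma}
\begin{proof}
Cover $V$ by $k$ maximal chains of $\prec$. Consecutive elements of a maximal chain form a cover pair, and hence a true arc. The omitted arcs cut each of these chains into at most $\eta+1$ chains of $\prec_F$.
\end{proof}

\subsection{Betweenness reduction}

In the next two lemmas, $C$ is a known set of arcs and $N$ is a hidden set that is $\kappa$-priced in $C$. One query reveals whether a given arc of $C$ is in $N$.

Split $C$ into \defn{rows} of $d=\Theta(|C|/n)$ arcs with a common tail, and suppose for intuition that $\kappa=1$. In each row, the negative arcs are those whose heads have the highest prices. Ranking the heads would therefore locate them. However, a ranking takes $\Theta(n\log n)$ bits to describe, and negative examples are too costly for us to learn that many bits.

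Instead, take $t$ random rows. Each positive arc $(u,v)$ in these rows gives an upper bound $\phi_0(u)$ on $\phi_1(v)$. Let $\psi(v)$ be the least such bound. Ranking heads by $\psi$ can mislead a row with tail $u$ at the head $v$ only if
\[ \phi_1(v)<\phi_0(u)<\psi(v), \]
that is, only if $u$ lies \emph{between} $v$ and its best sample. For each $v$, this happens in about a $1/t$ fraction of all rows. A typical row is thus misled $n/t$ times, which is much less than $d$ once $t\gg n/d$. The ranking by $\psi$ takes only $O(t\log n)$ bits to describe. Learning it requires $\Ot(n/d)$ negative examples at $O(nd/|N|)$ queries each, and $d$ cancels.

\begin{lemma}\label{lem:between}
Let $0<\delta\le1$ and $0<\gamma\le n$, and suppose that $|C|\ge128\kappa n$. There is an algorithm that makes $O(\kappa^2n^2\log n/(\delta^2\gamma))$ queries and returns a set $C'\subseteq C$. If $|N|\le|C|/(256\kappa)$, then with high probability
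\[ |C'|\le|C|/2 \qquad\text{and}\qquad |N\setminus C'|\le\delta|N|+\gamma. \]
\end{lemma}

\subsection{Eliminating negative arcs}

Repeated halving ends with a candidate set that is either small or dense in negative arcs. Both cases are easy, which gives the following.

\begin{lemma}\label{lem:elim}
Let $1\le\eta\le n$. There is an algorithm that makes $O(\kappa^2n^2\log^5n/\eta)$ queries and returns a set $X\subseteq C$ such that, with high probability,
\[ |N\triangle X|\le\tfrac34|N|+\eta/10. \]
For $\kappa=1$ it runs in polynomial time.
\end{lemma}

\subsection{The full algorithm}

\paragraph{Proof of Theorem~\ref{thm:predict}.}
Run the loop of Algorithm~\ref{alg:full}. By Lemma~\ref{lem:facts}(1), the wrong arcs in $F$ are $\kappa$-priced in $F$, and the remaining wrong arcs are $\kappa$-priced in the complement of $F$. So Lemma~\ref{lem:elim} applies to both calls. With high probability, a round that starts with $x$ wrong arcs ends with at most $3x/4+\eta/5$. After $j$ rounds, at most $(3/4)^jn^2+4\eta/5$ remain. This is at most $\eta$ for $j=\lceil c\ln n\rceil$. The query bound follows by summing over the $O(\log n)$ calls.\qed

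\paragraph{Proof of Theorem~\ref{thm:main}.}
Run Algorithm~\ref{alg:full} with $\kappa=k$, $\eta=\lceil\sqrt{nk}\,\rceil$, and $K=k(\eta+1)$. By Lemma~\ref{lem:priced} and Theorem~\ref{thm:predict}, the loop makes $\Ot(k^2n^2/\eta)$ queries and leaves at most $\eta$ wrong arcs with high probability. By Lemmas~\ref{lem:finish} and~\ref{lem:width}, the last line then makes $\Ot(nk\eta)$ queries with high probability. Both bounds are $\Ot((nk)^{3/2})$. The last line returns the correct order whatever the quality of $F$.\qed

\section{Betweenness Reduction}\label{sec:between}

This section proves Lemma~\ref{lem:between}. Write $m=|C|$ and set
\[
d=\Big\lfloor\frac m{8n}\Big\rfloor,\qquad
b=\Big\lfloor\frac d{16\kappa}\Big\rfloor,\qquad
t=\Big\lceil\frac{8\kappa n}{\delta b}\Big\rceil,\qquad
s=\Big\lceil\frac{c\,t\ln n}{\delta}\Big\rceil.
\]
Since $m\ge128\kappa n$, we have $d\ge16\kappa$. It follows that $d\ge m/(16n)$ and $b\ge d/(32\kappa)$.

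For each vertex, divide the arcs of $C$ leaving it into rows of exactly $d$ arcs, with fewer than $d$ arcs left over. There are at most $16n$ rows and at most $nd\le m/8$ leftover arcs.

\begin{definition}
A \defn{list} is a sequence of $t$ entries, each consisting of a row and a color. For a color $i$ and a vertex $v$, let $\first_i(v)$ be the position of the first entry of color $i$ whose row has a positive arc into $v$. If there is no such entry, let $\first_i(v)=t+1$.

In every row, and for every color $i$, the list \defn{selects} the $2b$ arcs whose heads have the largest values of $\first_i$, breaking ties by a fixed order on $V$. The list \defn{misses} a row if that row has at most $b$ negative arcs and at least one of them is selected for no color.
\end{definition}

The hidden set $N$ is fixed, so each list has a fixed selection. The algorithm can compute this selection once it has queried the rows on the list. Algorithm~\ref{alg:between} finds a list that misses few rows. Rows with more than $b$ negative arcs are caught separately by density tests.

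\begin{algorithm}[ht]
\caption{Betweenness reduction}\label{alg:between}
\nl query $\lceil2sm/\gamma\rceil$ independent uniform arcs from the union of the rows\;
\nl \lIf{fewer than $s$ draws are negative}{\Return{the leftover arcs}}
\nl let $R_1,\dots,R_s$ be the rows of the first $s$ negative draws, with tails $u_1,\dots,u_s$\;
\nl query all arcs of $R_1,\dots,R_s$, and find a $\kappa$-pricing $(\chi,\phi)$ consistent with them\;
\nl draw uniform $t$-subsets $T\subseteq\{1,\dots,s\}$ until at most $\delta s/4$ indices are crowded\;
\nl form the list of entries $(R_j,\chi(u_j))$ for $j\in T$, in nondecreasing order of $\phi_0(u_j)$\;
\nl run a $(b/d)$-test on every row\;
\nl \Return{the leftover arcs, the selected arcs, and all arcs of the accepted rows}\;
\end{algorithm}

It remains to define the term ``crowded.'' The definition refers only to the computed pricing and the queried rows, so choosing $T$ costs no queries.

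\begin{definition}
Let $J_i(v)$ be the set of indices $j\le s$ such that $\chi(u_j)=i$ and $R_j$ has a positive arc into $v$. Put
\[ \psi_i(v)=\min\{\phi_0(u_j):j\in T\cap J_i(v)\}, \]
where $\min\emptyset=\infty$. An index $j\in J_i(v)$ is \defn{between} at $v$ if $\phi_0(u_j)<\psi_i(v)$. An index is \defn{crowded} if it is between at more than $b$ vertices.
\end{definition}

The first lemma is the rank argument of~\cite{Fineman}. It holds for whichever pricing the algorithm happens to find.

\begin{lemma}\label{lem:rank}
Fix the sampled rows and the pricing. With probability at least $1/2$, a uniform choice of $T$ leaves at most $\delta s/4$ crowded indices.
\end{lemma}
\begin{proof}
Fix $i$ and $v$. Arrange the indices of $J_i(v)$ by nondecreasing $\phi_0(u_j)$, and place all other indices after them. Every index of $J_i(v)$ that is between at $v$ precedes the first member of $T$ in this arrangement. The expected number of indices preceding that member is $(s-t)/(t+1)\le s/t$.

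Summing over $i$ and $v$, the expected number of pairs $(j,v)$ with $j$ between at $v$ is at most $\kappa ns/t$. The expected number of crowded indices is therefore at most $\kappa ns/(tb)\le\delta s/8$. Markov's inequality gives the claim.
\end{proof}

\begin{lemma}\label{lem:sample}
If $j$ is not crowded, then the algorithm's list does not miss $R_j$.
\end{lemma}
\begin{proof}
We may assume that $R_j$ has at most $b$ negative arcs. Let $i=\chi(u_j)$ and
\[ S=\{(u_j,v)\in R_j:\phi_0(u_j)<\psi_i(v)\}. \]
Consistency on the positive arcs gives $\phi_i(v)<\psi_i(v)$ for every $v$. Consistency on a negative arc $(u_j,v)\in R_j$ gives $\phi_0(u_j)<\phi_i(v)$. So $S$ contains all negative arcs of $R_j$. A positive arc $(u_j,v)$ is in $S$ only if $j$ is between at $v$, and there are at most $b$ such arcs. Hence $|S|\le2b$.

The list is sorted by tail price, so $\psi_i(v)$ is the tail price of entry $\first_i(v)$, or $\infty$ if that position is $t+1$. The heads of arcs in $S$ thus have strictly larger values of $\first_i$ than the other heads in $R_j$. All of $S$ is therefore selected for color $i$.
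\end{proof}

The next lemma extends this guarantee to rows that were not sampled. Assume that some row contains a negative arc. Let $\mu$ be the distribution that picks a row with probability proportional to its number of negative arcs. For the analysis, continue the draws of line~1 indefinitely. Then $R_1,\dots,R_s$ are always defined and are independent samples from $\mu$.

\begin{lemma}\label{lem:occam}
With high probability, every list that misses at most $\delta s/4$ of the samples $R_1,\dots,R_s$ misses a set of rows of $\mu$-measure at most $\delta$.
\end{lemma}
\begin{proof}
Fix a list whose missed rows have measure greater than $\delta$. The number of samples it misses is binomial with mean greater than $\delta s$. By a Chernoff bound, this number is at most $\delta s/4$ with probability at most $\exp(-\delta s/4)\le n^{-ct/4}$. There are at most $(16\kappa n)^t=n^{O(t)}$ lists, so a union bound applies.
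\end{proof}

\paragraph{Proof of Lemma~\ref{lem:between}.}
Assume that the density tests are correct and that the event of Lemma~\ref{lem:occam} holds.

First consider the size of $C'$. At most $m/8$ arcs are left over. Each row has at most $2b\kappa\le d/8$ selected arcs, for a total of at most $m/8$. An accepted row has at least $b/2$ negative arcs, so the accepted rows contain at most $2|N|d/b\le64\kappa|N|\le m/4$ arcs. Thus $|C'|\le m/2$.

Next consider the negative arcs that are lost. If the rows contain fewer than $\gamma$ negative arcs, then fewer than $\gamma$ are lost. Otherwise line~1 finds at least $2s$ negative arcs in expectation, and the algorithm returns early with probability at most $\exp(-s/4)$. Suppose that it continues. By Lemma~\ref{lem:rank}, it finds $T$ after an expected constant number of attempts. By Lemmas~\ref{lem:sample} and~\ref{lem:occam}, the rows missed by its list contain at most $\delta|N|$ negative arcs. No other row loses a negative arc, since every row with more than $b$ of them is accepted.

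Finally, reading the sampled rows takes $sd=O(\kappa^2n\log n/\delta^2)$ queries. Since $m\le16nd$, line~1 takes $O(\kappa^2n^2\log n/(\delta^2\gamma))$. The tests take $O(\kappa n\log n)$. The bound for line~1 dominates because $\gamma\le n$.\qed

\section{Eliminating Negative Arcs}\label{sec:elim}

This section proves Lemma~\ref{lem:elim} using Algorithm~\ref{alg:elim}. The parameters are
\[ L=\lceil2\log_2n\rceil,\qquad \delta=\frac1{2L},\qquad \gamma=\frac\eta{5L},\qquad \alpha=\frac1{256\kappa}. \]

\begin{algorithm}[ht]
\caption{Estimating the negative arcs of $C$}\label{alg:elim}
\nl $D:=C$\;
\nl \While{$|D|\ge128\kappa n$}{
\nl \If{an $\alpha$-test on $D$ accepts}{
\nl query $\lceil c\kappa n\ln n/\alpha\rceil$ independent uniform arcs of $D$\;
\nl find a $\kappa$-pricing consistent with them\;
\nl \Return{the arcs of $D$ to which it gives negative weight}\;
}
\nl apply Algorithm~\ref{alg:between} to $D$, obtaining $D'$\;
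\nl \lIf{$|D'|>|D|/2$}{\Return{$\emptyset$}}
\nl $D:=D'$\;
}
\nl query all of $D$ and \Return{$N\cap D$}\;
\end{algorithm}

\begin{lemma}\label{lem:dense}
Suppose that $|N\cap D|\ge\alpha|D|/2$ when the test accepts. Then with high probability the returned set $X$ satisfies $|(N\cap D)\triangle X|\le|N\cap D|/2$.
\end{lemma}
\begin{proof}
A sign pattern that is incorrect on more than $\alpha|D|/4$ arcs of $D$ agrees with the sample with probability at most $\exp(-c\kappa n\ln n/4)$. By Lemma~\ref{lem:facts}(2) and a union bound, no such pattern agrees with the sample, with high probability. Finally, $\alpha|D|/4\le|N\cap D|/2$.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:elim}.}
The set $D$ starts with fewer than $n^2$ arcs and halves in each completed iteration. So there are at most $L$ calls to Algorithm~\ref{alg:between}, each making $O(\kappa^2n^2\log^4n/\eta)$ queries. All other steps together make $O(\kappa^2n\log n)$ queries. This proves the query bound. The only step that can take superpolynomial time is finding a consistent pricing, which is polynomial for $\kappa=1$.

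With high probability, every test is correct. Each call then has $|N\cap D|\le\alpha|D|$, as Lemma~\ref{lem:between} requires, and so with high probability every call meets both guarantees of that lemma. Let $\lambda=|N\setminus D|$ for the final set $D$. Then
\[ \lambda\le L(\delta|N|+\gamma)=|N|/2+\eta/5. \]
Inside $D$, the returned set is either exact or, by Lemma~\ref{lem:dense}, incorrect on at most $(|N|-\lambda)/2$ arcs. Therefore
\[ |N\triangle X|\le\lambda+(|N|-\lambda)/2\le\tfrac34|N|+\eta/10, \]
as claimed.\qed

\section{Sorting from a Prediction}\label{sec:finish}

This section proves Lemma~\ref{lem:finish}. In Algorithm~\ref{alg:finish}, each vertex $v$ keeps a set $Z_v$ of predicted predecessors that it has yet to check. A known chain within $Z_v$ is cheap to check. If no large one is available, then $v$ samples $Z_v$ to look for false arcs. If it finds none, it sleeps until a large chain appears.

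\begin{algorithm}[ht]
\caption{Sorting from a prediction $F$ with width bound $K$}\label{alg:finish}
\nl for every $v$, set $Z_v:=\{u:(u,v)\in F\}$ and mark $v$ awake\;
\nl \While{some $Z_v$ is nonempty}{
\nl \uIf{some nonempty $Z_v$ contains a known chain $Y$ with $|Y|\ge|Z_v|/(2K)$}{
\nl (\emph{peel}) query $v$ against $Y$ from the top down, stopping at the first $u\prec v$\;
\nl remove $Y$ from $Z_v$ and wake $v$\;
}
\nl \uElseIf{some awake $v$ has $Z_v\ne\emptyset$}{
\nl (\emph{probe}) query $v$ against $\lceil c\ln n\rceil$ independent uniform members of $Z_v$\;
\nl remove those found not to precede $v$; if there are none, put $v$ to sleep\;
}
\nl \lElse{(\emph{give up}) query every edge and \Return{the known order}}
}
\nl partition $V$ into a minimum number of known chains\;
\nl for each $v$ and each chain, binary search for the neighbors of $v$ in that chain that precede $v$\;
\nl \Return{the known order}\;
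\end{algorithm}

\begin{lemma}\label{lem:settled}
Let $(x,y)$ be a true arc on a touched edge. If $Z_x=Z_y=\emptyset$, then $x\prec y$ is known.
\end{lemma}
\begin{proof}
If $(x,y)\in F$, then $x$ left $Z_y$ in a peel. That peel found some $u\prec y$ at or above $x$ in a known chain. Otherwise $(y,x)\in F$, and this arc is false. A false arc is removed only after its edge is queried: in a peel, the members of $Y$ that do not precede $v$ form a top segment of $Y$. That query revealed $x\prec y$.
\end{proof}

\begin{lemma}\label{lem:progress}
If $\prec_F$ has width at most $K$, then with high probability the algorithm does not give up.
\end{lemma}
\begin{proof}
Each peel removes an arc, and each probe either removes an arc or puts a vertex to sleep. So there are $O(n^2)$ probes. If at most half of $Z_v$ precedes $v$, then a probe puts $v$ to sleep with probability at most $2^{-c\ln n}$. The set $Z_v$ cannot change without $v$ being awake afterward. Thus, with high probability, more than half of $Z_v$ precedes $v$ whenever $v$ is asleep.

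Suppose that the algorithm gives up even so. Let $v$ be $\prec$-minimal among the vertices with $Z_v\ne\emptyset$; it must be asleep. Let $B=\{u:u\prec v\}$. Every $u\in B$ has $Z_u=\emptyset$, and every path of true arcs ending in $B$ lies within $B$. By Lemma~\ref{lem:settled}, all relations of $\prec_F$ on $B$ are known. Dilworth's theorem then partitions $B$ into at most $K$ known chains. One of them contains more than $|Z_v|/(2K)$ members of $Z_v$. So a peel was available, a contradiction.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:finish}.}
Among the neighbors of $v$ in any chain, those preceding $v$ form a bottom segment. The binary searches therefore put every true arc in the known order. Giving up does so too, so the output is always correct. Longest chains and minimum chain partitions can be found in polynomial time.

Now assume that $\prec_F$ has width at most $K$. By Lemma~\ref{lem:progress}, we may also assume that the algorithm does not give up. Each peel multiplies $|Z_v|$ by at most $1-1/(2K)$, so there are $O(nK\log n)$ peels. A peel makes at most one query more than the number of false arcs it removes.

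At most $f$ probes remove a false arc. Every other probe puts a vertex to sleep, and the number of these is at most $n$ plus the number of peels. The loop thus makes $O((f+nK\log n)\log n)$ queries. When it ends, the known order contains $\prec_F$ by Lemma~\ref{lem:settled}. The partition therefore has at most $K$ chains, and the binary searches make $O(nK\log n)$ queries.\qed

\section{Three Cases with Nearly Optimal Bounds}\label{sec:special}

\paragraph{Proof of Theorem~\ref{thm:special}(a).}
By Lemma~\ref{lem:priced}, Theorem~\ref{thm:predict} applies with $\kappa=1$ and $\eta=n$. Let $F$ be the resulting prediction, which has at most $n$ wrong arcs with high probability. Every untouched edge has an omitted true arc, so there are at most $n$ such edges. Add either arc of each to $F$. Now $F$ has at most $2n$ false arcs, and $\prec_F$ equals $\prec$. Apply Lemma~\ref{lem:finish} with $K=k$. The total is $O(n\log^6n+nk\log^2n)$ queries, in polynomial time.\qed

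\paragraph{Proof of Theorem~\ref{thm:special}(b).}
Obtain $F$ from Theorem~\ref{thm:predict} with $\kappa=2$ and $\eta=n$. Then process the untouched edges one at a time, maintaining an initially empty graph $J$ on $V$. Skip an edge if its endpoints are joined by a path of odd length in $J$, and query it otherwise. If the answer is ``incomparable,'' add the edge to $J$. If not, add its true arc to $F$.

Fix a partition of $V$ into chains $A$ and $B$. Every edge of $J$ joins $A$ to $B$. An edge added to $J$ therefore connects two different components, since an even path between its endpoints would close an odd cycle. So there are fewer than $n$ incomparable answers. Each comparable answer exposes a wrong arc, so there are at most $n$ of those with high probability.

We claim that $A$ and $B$ are now chains of $\prec_F$. Let $a\prec a'$ be consecutive in $A$. If they form a cover pair, then their edge was not skipped, as both endpoints lie in $A$. Otherwise, join them by a path of cover pairs. Its interior vertices lie in $B$ and strictly between $a$ and $a'$, so they are comparable with every vertex. They are thus isolated in $J$, and no edge of the path was skipped. Every comparable edge that was not skipped is touched, and hence $a\prec_F a'$. The argument for $B$ is symmetric. Lemma~\ref{lem:finish} with $K=2$ completes the proof.\qed

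\medskip

Case (c) needs no prediction. It rests on the fact that far-apart elements of a random graph order are comparable, a phenomenon studied by Alon et al.~\cite{ABBJ}. A proof of the form needed here is included. We assume $p>0$; for $p=0$, the graph consists of the $O(nk)$ cover pairs and all can be queried.

\begin{lemma}\label{lem:random}
Join each pair of $a_1,\dots,a_r$, where $r\le n$, independently with probability $p$. There is a value $g=O(\log^2n/p)$ such that, with high probability, a path with increasing indices leads from $a_i$ to $a_j$ whenever $j-i\ge g$.
\end{lemma}
\begin{proof}
Let $h=\lceil c\ln n/p\rceil$ and $g=h\lceil\log_2n\rceil+1$. Fix $i$ and $j$ with $j-i\ge g$. Expose, in order, the edges into the $\lceil\log_2n\rceil$ consecutive blocks of $h$ vertices following $a_i$. Suppose that $x\ge1$ vertices have been reached from $a_i$ so far. Each vertex of the next block has a neighbor among them, independently, with probability $1-(1-p)^x\ge\min(px,1)/2$. The expected number of such vertices is at least $(c/2)\ln n$. By a Chernoff bound, with high probability there are at least
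\[ (h/4)\min(px,1)\ge\min(2x,h/4) \]
of them. After the last block, at least $h/4$ vertices have been reached. One of these is adjacent to $a_j$ except with probability $\exp(-ph/4)\le n^{-c/4}$. A union bound over $i$ and $j$ finishes the proof.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:special}(c).}
Insert the vertices in a fixed order, maintaining that every true arc between inserted vertices is in the known order. To insert $v$, partition its inserted neighbors into a minimum number of known chains. Two binary searches in each chain find the neighbors below and above $v$. This is always correct and takes polynomial time.

To bound the number of chains, write $G$ as the union of the cover pairs and a graph $\Gamma\sim G(n,p)$. The vertex $v$ belongs to at most $2k$ cover pairs, since its lower covers and its upper covers each form an antichain.

Fix a partition of $\prec$ into $k$ chains, and let $a_1\prec\dots\prec a_r$ be the members of one chain inserted before $v$. By Lemma~\ref{lem:random} and the invariant, any antichain of the known order among them lies within $g$ consecutive positions. With high probability, every such window contains $O(pg+\log n)=O(\log^2n)$ neighbors of $v$ in $\Gamma$. A union bound makes both statements hold for all vertices and chains. The known order on the inserted neighbors of $v$ thus has width $O(k\log^2n)$, and the algorithm makes $O(nk\log^3n)$ queries in total.\qed

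\begin{thebibliography}{99}
\small
\bibitem{ABBJ} N.~Alon, B.~Bollob\'as, G.~Brightwell, and S.~Janson. Linear extensions of a random partial order. \emph{Annals of Applied Probability}, 4:108--123, 1994.
\bibitem{BF} S.~Behnezhad and S.~Ferrante. Generalized sorting via four-cycles. arXiv:2611.06745, 2026.
\bibitem{BEHW} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth. Occam's razor. \emph{Information Processing Letters}, 24(6):377--380, 1987.
\bibitem{DM} M.~Daliri and L.~Mackey. Optimal generalized sorting. arXiv:2612.06291, 2026.
\bibitem{DKMRV} C.~Daskalakis, R.~M. Karp, E.~Mossel, S.~Riesenfeld, and E.~Verbin. Sorting and selection in posets. \emph{SIAM Journal on Computing}, 40(3):597--622, 2011.
\bibitem{Dilworth} R.~P. Dilworth. A decomposition theorem for partially ordered sets. \emph{Annals of Mathematics}, 51(1):161--166, 1950.
\bibitem{FT} U.~Faigle and G.~Tur\'an. Sorting and recognition problems for ordered sets. \emph{SIAM Journal on Computing}, 17(1):100--113, 1988.
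\bibitem{Fineman} J.~T. Fineman. Single-source shortest paths with negative real weights in $\Ot(mn^{8/9})$ time. In \emph{STOC}, 2024.
\bibitem{HKK} Z.~Huang, S.~Kannan, and S.~Khanna. Algorithms for the generalized sorting problem. In \emph{FOCS}, pages 738--747, 2011.
\bibitem{JWZZ} S.~H.-C. Jiang, W.~Wang, Y.~Zhang, and Y.~Zhang. Algorithms for the generalized poset sorting problem. In \emph{ICALP}, 2024. arXiv:2304.01623.
\bibitem{KPS} Khanna, Putterman, and Song. A near-optimal algorithm for generalized sorting, 2026, as reported in~\cite{DM}.
\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Mathematics}, 41(2):167--172, 1982.
\bibitem{KN} W.~Kuszmaul and S.~Narayanan. Stochastic and worst-case generalized sorting revisited. In \emph{FOCS}, 2021. arXiv:2111.07222.
\bibitem{LRSZ} P.~Lu, X.~Ren, E.~Sun, and Y.~Zhang. Generalized sorting with predictions. In \emph{SOSA}, 2021. arXiv:2011.00172.
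\end{thebibliography}

\end{document}
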